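\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Landscape dynamics as an average \\ of ultrametric diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a reversible random walk on an arbitrary finite energy
landscape, run at a random speed with a universal distribution, has
exactly the transition probabilities of an ultrametric diffusion
averaged over a random tree of connected basins. No ansatz for the
rates and no low temperature limit are used. The mean square
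deviation of this diffusion from the original walk, integrated over
logarithmic time, equals $2-\ln 4$ times the variance of the initial
condition. We prove that the distribution of the speed is the minimal
possible one, and that no single tree gives such a bound in general.
\end{abstract}

\section{Introduction}

Relaxation of glasses and proteins is modelled by a random walk on an
energy landscape with many local minima \cite{FSW}. Interbasin
kinetics replaces the landscape by a tree of basins \cite{SW},
\cite{BK}, and postulates that the rate of a transition is governed
by the smallest basin containing its two ends. The resulting
equations are ultrametric diffusions, the simplest being the
$p$--adic heat equation \cite{ABK}, \cite{ABKO}.

Kozyrev \cite{Koz} carried out this program for a generic landscape.
From the Arrhenius--Eyring formula and an ansatz for the prefactors he
obtained a kinetic system, and showed that it is equivalent to
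\begin{equation}\label{koz}
\frac{\partial}{\partial t}f(x,t)+\int_X
\frac{e^{-\beta E(\sup(x,y))}}{\nu(\sup(x,y))}
\left[e^{\beta E(x)}f(x,t)-e^{\beta E(y)}f(y,t)\right]d\nu(y)=0 .
\end{equation}
Here $\beta$ is the inverse temperature, $\sup(x,y)$ is the smallest
basin containing $x$ and $y$, $\nu$ is the volume, and $E$ gives the
energies of minima and barriers. For constant $E(x)$ the equation is
solved by wavelets \cite{KK}. The equivalence starts from the ansatz,
so it does not say how the solutions of (\ref{koz}) are related to the
walk on the landscape.

The theories of isotropic semigroups \cite{BGPW} and of $p$--adic
transition networks \cite{ZG} take the ultrametric structure as given.
Derivations of a hierarchy from the dynamics are asymptotic.
Metastability theory produces a hierarchy of time scales at low
temperature \cite{FW}, \cite{BEGK}. Recently Zubarev \cite{Zub} proved
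that, as the spread of energies tends to infinity, the logarithmic
asymptotics of a kinetic metric is the single linkage ultrametric.

In the present paper we obtain a relation which is exact for every
landscape and every temperature. Let $L$ be the positive operator
generating any irreducible reversible walk on a finite set. We
construct a random tree of connected basins, and on it an ultrametric
pseudodifferential operator $D$ of the exactly solvable type, such
that
\begin{equation}\label{intro}
\E\,e^{-tD}=\E\,e^{-t\xi L}\quad(t\ge0),\qquad
\Pb(\xi\le s)=\frac{s}{1+s}\quad(s>0).
\end{equation}
In Arrhenius terms, the factor $\xi$ shifts the barriers by a random
amount with mean zero and standard deviation $\pi/(\sqrt3\,\beta)$.
For the walk itself, with no change of speed, we find
$$
\E\int_0^\infty\left\|e^{-tD}f-e^{-tL}f\right\|^2\frac{dt}{t}
=(2-\ln4)\Var f .
$$
The constant does not depend on the dimension, the number of minima
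or the temperature. We also find all the variables which can replace
$\xi$ in (\ref{intro}): they are the products of $\xi$ with an
independent factor.

The construction uses the random spanning forests studied by Avena and
Gaudilli\`ere \cite{AG}, which depend on a rate $q$. The closest
earlier result concerns one value of $q$: averaging a function over
the trees of the forest gives, in the mean, the resolvent
$q(q+L)^{-1}$. This follows from the distribution of the roots found
in \cite{AG} and is stated in \cite{PABT}; see \cite{DKM} for general
families of vectors. The forests were applied to coarse graining of
Markov chains in \cite{ACGM}. The coupling of different $q$ in
\cite{AG} both merges and splits trees, so it gives no hierarchy,
although several monotonicities in $q$ are known \cite{ADK}. We get a
hierarchy by combining Lyons' domination theorem \cite{Lyons} with the
mixture representation of determinantal measures \cite{HKPV}. These
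tools are known. The new results are the representation of the
dynamics which they yield, the error identities, and the optimality
theorems. Averaging over random trees is a familiar idea for metrics
\cite{FRT} and for singular integrals \cite{Hyt}.

The paper is organized as follows.

In Section 2 we define the walk and the ultrametric operators.

In Section 3 we construct the random tree of basins.

In Section 4 we prove the main theorem and apply it to low
temperatures, continuous landscapes and sinks.

In Section 5 we prove optimality.

In Sections 6 and 7 we prove, for completeness, the known facts on
determinantal measures and ultrametric operators which we use.

\section{Energy landscape and trees of basins}

Let $X$ be a set of $n\ge2$ states with a strictly positive
probability measure $\mu$. Let $c(x,y)=c(y,x)\ge0$, and assume that
the pairs $x\ne y$ with $c(x,y)>0$ are the edges of a connected graph,
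the transition graph. The density of occupation with respect to $\mu$
satisfies the master equation
\begin{equation}\label{master}
\frac{\partial f}{\partial t}+Lf=0,\qquad
Lf(x)=\frac1{\mu(x)}\sum_y c(x,y)\,(f(x)-f(y)).
\end{equation}
Scalar products, norms and variances are taken in the real space
$L^2(X,\mu)$. The operator $L$ has an orthonormal eigenbasis
$u_0=1,u_1,\dots,u_{n-1}$ with eigenvalues
$0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$.

\bigskip

\noindent{\bf Example}\qquad For an energy $U$ on a grid in
${\bf R}^N$, take $\mu\propto e^{-\beta U}$ and
$c(x,y)=\min(\mu(x),\mu(y))$ for neighbors. This is the discrete form
of the landscape walk of \cite{Koz}. Every irreducible network of
minima and saddles with detailed balance is also of the form
(\ref{master}). So is equation (\ref{koz}) on a finite tree, for the
function $e^{\beta E}f$ and the measure $\mu\propto e^{-\beta E}\nu$.

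\begin{definition}\label{def}
A tree of basins is a family of nonempty subsets of $X$, containing
$X$ and all one-point sets, any two of which are nested or disjoint.
An ultrametric operator is an operator
\begin{equation}\label{ultra}
Df(x)=\int_X T(\sup(x,y))\,(f(x)-f(y))\,d\mu(y),
\end{equation}
where $T$ is a positive function on the basins with more than one
point, and $T(I)\ge T(J)$ for $I\subset J$. We say that $D$ has
connected basins if every basin is connected in the transition graph
of $L$.
\end{definition}

The basins are the balls of the ultrametric $\mu(\sup(x,y))$,
$x\ne y$. If we write $T(I)=e^{-\beta E(I)}/\mu(I)$, then
$\partial_tf+Df=0$ takes the form (\ref{koz}) with $E(x)=0$ and with
the Gibbs measure in place of the volume. Monotonicity is imposed on
$T$ rather than on $E(I)$, as for the isotropic Laplacians of
\cite{BGPW}.

For a partition of $X$, its averaging operator replaces a function by
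its $\mu$--mean on each block. It is an orthogonal projection. We
write ${\bf 1}_{[0,q]}(D)$ for the spectral projection of $D$ on
$[0,q]$. Lemma \ref{ultralemma} in Appendix 2 relates ultrametric
operators to nested partitions.

\section{The random tree of basins}

Let $\delta_x$ be the indicator of the point $x$. Orient each edge
$e=(x,y)$ arbitrarily and put
$$
v_e=\sqrt{c(x,y)}\left(\frac{\delta_x}{\mu(x)}-\frac{\delta_y}{\mu(y)}\right),
\qquad G_{ee'}=\langle v_e,v_{e'}\rangle .
$$
Then $\langle v_e,f\rangle=\sqrt{c(x,y)}\,(f(x)-f(y))$, and therefore
$L=\sum_e v_e\otimes v_e$.

For a set $F$ of edges, let $P_F$ be the orthogonal projection on
$\{v_e:e\in F\}^\perp$. This space consists of the functions constant
on the components of the graph $(X,F)$. Hence $P_F$ is the averaging
operator of these components, and the principal minor $\det G_F$ is
nonzero exactly when $F$ is a forest.

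For $q>0$ the law of the spanning forest of \cite{AG}, with the roots
forgotten, is
$$
\Pb_q(F)=\frac{q^{-|F|}\det G_F}{\det(1+L/q)} .
$$
By Lemma \ref{resolvent} in Appendix 1, it is a probability measure
and
\begin{equation}\label{onescale}
\sum_F\Pb_q(F)\,P_F=q(q+L)^{-1}.
\end{equation}

The vectors $w_j(e)=\lambda_j^{-1/2}\langle v_e,u_j\rangle$,
$1\le j\le n-1$, are orthonormal in the Euclidean space of functions
on edges, and $G=\sum_j\lambda_j\,w_j\otimes w_j$. For
$S\subset\{1,\dots,n-1\}$ define a probability measure on the sets of
$|S|$ edges by
$$
\Pb^S(F)=\left(\det\,(w_j(e))_{j\in S,\,e\in F}\right)^2 .
$$
The Cauchy--Binet formula gives
$\det G_F=\sum_{|S|=|F|}\Pb^S(F)\prod_{j\in S}\lambda_j$. Thus $\Pb^S$
is supported on forests, and, as in \cite{HKPV},
\begin{equation}\label{mixture}
\Pb_q=\sum_S\ \prod_{j\in S}\frac{\lambda_j}{q+\lambda_j}\
\prod_{j\notin S}\frac{q}{q+\lambda_j}\ \Pb^S .
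\end{equation}
By Lemma \ref{coupling} in Appendix 1, the measures $\Pb^S$ and
$\Pb^{S\cup\{j\}}$ can be coupled so that the first forest lies in the
second. Fix such a coupling for every $S$ and every $j\notin S$.

\medskip

The construction has three steps.

\medskip

1) Take independent copies $\xi_1,\dots,\xi_{n-1}$ of the variable
$\xi$ in (\ref{intro}). Let $\kappa_1<\dots<\kappa_{n-1}$ be the
numbers $\xi_j\lambda_j$ in increasing order; ties have probability
zero. Put $S_k=\{j:\xi_j\lambda_j\ge\kappa_k\}$ and $S_n=\emptyset$,
so that $|S_k|=n-k$.

\medskip

2) Given the $\xi_j$, use the fixed couplings as transition
probabilities to draw forests
$$
\emptyset=F_n\subset F_{n-1}\subset\dots\subset F_1,
$$
where $F_k$ has the conditional law $\Pb^{S_k}$. The forest $F_k$ has
$k$ components. The components of all the $F_k$ form a binary tree of
connected basins.

\medskip

3) Put $P_k=P_{F_k}$ and
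\begin{equation}\label{D}
D=\sum_{k=1}^{n-1}\kappa_k\,(P_{k+1}-P_k).
\end{equation}

By Lemma \ref{ultralemma}(a), $D$ is an ultrametric operator with
connected basins. The projection $P_{k+1}-P_k$ has rank one. Its range
is spanned by the wavelet of the basin which splits at step $k$.

\begin{proposition}\label{key}
For every $q>0$ we have $\E\,{\bf 1}_{[0,q]}(D)=q(q+L)^{-1}$.
\end{proposition}

\begin{proof}
Let $k(q)=1+\#\{k:\kappa_k\le q\}$, which is a function of the
$\xi_j$. By (\ref{D}), ${\bf 1}_{[0,q]}(D)=P_{k(q)}$. The set
$S_{k(q)}=\{j:\xi_j\lambda_j>q\}$ contains each $j$ independently,
with probability $\Pb(\xi>q/\lambda_j)=\lambda_j/(q+\lambda_j)$. By
(\ref{mixture}) the forest $F_{k(q)}$ has the law $\Pb_q$. It remains
to apply (\ref{onescale}).
\end{proof}

\section{Ultrametric diffusion}

The following theorem is the main result.

\begin{theorem}\label{main}
For every operator $L$ of the form (\ref{master}), the random
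ultrametric operator (\ref{D}) has connected basins and the following
properties.

1) Its nonzero eigenvalues are $\xi_1\lambda_1,\dots,\xi_{n-1}\lambda_{n-1}$.

2) If $\phi$ is a Borel function on $[0,\infty)$ and
$\E|\phi(\xi\lambda_j)|<\infty$ for all $j$, then
\begin{equation}\label{repr}
\E\,\phi(D)=\E\,\phi(\xi L).
\end{equation}
In particular, $\E\,e^{-tD}=\E\,e^{-t\xi L}$ for all $t\ge0$.

3) For every initial condition $f$,
\begin{equation}\label{error}
\E\int_0^\infty\left\|e^{-tD}f-e^{-tL}f\right\|^2\frac{dt}{t}
=(2-\ln4)\Var f .
\end{equation}
\end{theorem}

\begin{proof}
The first statement holds by construction.

Since $\Pb(\xi\lambda\le q)=q/(q+\lambda)$ for $\lambda\ge0$, we have
$\E\,{\bf 1}_{[0,q]}(\xi L)=q(q+L)^{-1}$. By Proposition \ref{key},
the finite measures
$$
A\mapsto\E\langle f,{\bf 1}_A(D)f\rangle,\qquad
A\mapsto\E\langle f,{\bf 1}_A(\xi L)f\rangle
$$
on $[0,\infty)$ have the same distribution function, so they coincide.
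Integrating $\phi$ and polarizing in $f$, we get (\ref{repr}).

Now assume that $\E\,\phi(\xi\lambda_j)^2<\infty$ for all $j$. In the
expansion
$$
\|\phi(D)f-\phi(L)f\|^2=\langle f,\phi^2(D)f\rangle
-2\langle\phi(D)f,\phi(L)f\rangle+\|\phi(L)f\|^2
$$
each term contains at most one function of $D$. Applying (\ref{repr})
to $\phi$ and $\phi^2$, we obtain
\begin{equation}\label{square}
\E\|\phi(D)f-\phi(L)f\|^2=\sum_{j=1}^{n-1}\langle f,u_j\rangle^2\,
\E\left(\phi(\xi\lambda_j)-\phi(\lambda_j)\right)^2 .
\end{equation}
Take $\phi(\lambda)=e^{-t\lambda}$ and integrate over $dt/t$. By the
Frullani integral, for $\lambda,s>0$,
$$
\int_0^\infty\left(e^{-ts\lambda}-e^{-t\lambda}\right)^2\frac{dt}{t}
=\ln\frac{(1+s)^2}{4s}.
$$
The variable $V=\xi/(1+\xi)$ is uniform on $(0,1)$. Hence
$$
\E\ln\frac{(1+\xi)^2}{4\xi}=-\E\ln\bigl(4V(1-V)\bigr)=2-\ln4 ,
$$
and (\ref{error}) follows.
\end{proof}

\noindent{\bf Remark}\qquad Write time in the Arrhenius form
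$t=e^{\beta h}$. By (\ref{error}), the set of barrier heights $h$ at
which the root mean square error exceeds $\varepsilon\sqrt{\Var f}$
has Lebesgue measure at most $(2-\ln4)/(\beta\varepsilon^2)$. Thus, on
any landscape, the ultrametric approximation can fail only on a set of
barrier heights whose total length is of the order of the temperature.

For a given $f$, at least one sample $D$ has an integrated error of at
most $(2-\ln4)\Var f$. Summing (\ref{error}) over a basis, we also get
one operator $D$ for which the Hilbert--Schmidt norm satisfies
$$
\frac1{n-1}\int_0^\infty\|e^{-tD}-e^{-tL}\|_{HS}^2\,\frac{dt}{t}\le2-\ln4 .
$$

\bigskip

\noindent{\bf Remark}\qquad The change of speed loses no information,
since Proposition \ref{key} gives the Laplace transform of the
solution of (\ref{master}). Moreover,
$\E\,\xi^s=\Gamma(1+s)\Gamma(1-s)$ for $|s|<1$, and $\ln\xi$ has mean
$0$ and variance $\pi^2/3$. On functions of mean zero, (\ref{repr})
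and (\ref{square}) therefore give
$$
L^s=\frac{\sin\pi s}{\pi s}\,\E\,D^s,\qquad
\ln L=\E\ln D,\qquad
\E\|(\ln D-\ln L)f\|^2=\frac{\pi^2}{3}\|f\|^2 .
$$
So for $0<s<1$ the fractional power $L^s$ is exactly an average of
ultrametric operators.

Note that (\ref{repr}) concerns distributions at a fixed time, not
trajectories. Also, our tree is ordered by relaxation rates, and it
need not coincide with the disconnectivity graph used in \cite{Koz}.

\bigskip

When the slow relaxation rates are separated, one tree serves all
initial conditions, uniformly in time. For $2\le k\le n-1$ put
$$
\gamma_k=\Bigl(\sum_{j<k}\lambda_j\ \sum_{j\ge k}\lambda_j^{-1}\Bigr)^{1/2}.
$$

\begin{corollary}\label{separated}
Let $2\le m\le n-1$. There is a nonrandom ultrametric operator $D_0$,
with connected basins and with the same eigenvalues as $L$, such that
in the operator norm
$$
\|e^{-tD_0}-e^{-tL}\|\le\Bigl(8\sum_{k=2}^m\gamma_k\Bigr)^{1/2}+e^{-t\lambda_m}
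\qquad\text{for all }t\ge0 .
$$
\end{corollary}

\begin{proof}
Let $Q_k$ be the projection on the span of $u_0,\dots,u_{k-1}$, and
let $P={\bf 1}_{[0,q]}(D)$. We have
$\|P-Q_k\|_{HS}^2=\tr P+k-2\tr PQ_k$, so Proposition \ref{key} gives
$$
\E\|P-Q_k\|_{HS}^2=\sum_{j<k}\frac{\lambda_j}{q+\lambda_j}
+\sum_{j\ge k}\frac{q}{q+\lambda_j}
\le\frac1q\sum_{j<k}\lambda_j+q\sum_{j\ge k}\frac1{\lambda_j}.
$$
Choose $q$ so that the right hand side equals $2\gamma_k$. The
projections $P$ and $P_k$ are nested, and $\tr PQ_k\le\min(\tr P,k)$.
Hence
$$
\|P-P_k\|_{HS}^2=|\tr P-k|\le\|P-Q_k\|_{HS}^2 .
$$
By the triangle inequality, $\E\|P_k-Q_k\|_{HS}^2\le8\gamma_k$.

Fix a sample with
$\sum_{k=2}^m\|P_k-Q_k\|_{HS}^2\le8\sum_{k=2}^m\gamma_k$, and put
$D_0=\sum_k\lambda_k(P_{k+1}-P_k)$. This operator is ultrametric by
Lemma \ref{ultralemma}(a). Since $P_1=Q_1$, summation by parts gives
$$
e^{-tD_0}-e^{-tL}=\sum_{k=2}^{n-1}
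\left(e^{-t\lambda_{k-1}}-e^{-t\lambda_k}\right)(P_k-Q_k).
$$
The coefficients are nonnegative with sum at most $1$, and those with
$k>m$ have sum at most $e^{-t\lambda_m}$. Together with
$\|P_k-Q_k\|\le1$, this proves the bound.
\end{proof}

\noindent{\bf Example: low temperature}\qquad Fix $X$ and suppose that
$\lambda_j=e^{-\beta h_j+o(\beta)}$ as $\beta\to\infty$, with
$h_1>\dots>h_m$. This is the usual situation for $m$ wells of distinct
depths \cite{FW}, \cite{BEGK}. Since
$\gamma_k\le n(\lambda_{k-1}/\lambda_k)^{1/2}$, for any $h>h_m$ the
error in Corollary \ref{separated} is exponentially small in $\beta$,
uniformly in $t\ge e^{\beta h}$.

\bigskip

Since the constants in Theorem \ref{main} are universal, they survive
the passage to continuous and rugged landscapes. Let $\mu$ be a Borel
probability measure on a domain in ${\bf R}^N$, and let $e^{-tL}$ be a
strongly continuous semigroup of self-adjoint Markov operators on
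$L^2(\mu)$. The main example is the diffusion in a continuous
potential $U$, with $d\mu\propto e^{-\beta U}dx$ and the Dirichlet
form $\int|\nabla f|^2d\mu$.

By a discretization of $L$ we mean a sequence of finite partitions
into cells of positive measure, with averaging operators $A_m$,
together with operators $L_m$ of the form (\ref{master}) on the sets
of cells, such that $e^{-tL_m}A_m\to e^{-tL}$ strongly for each $t>0$.

\begin{corollary}
Every such $L$ has a discretization. For any discretization, let $D_m$
be the operator (\ref{D}) built from $L_m$. Then for all
$f\in L^2(\mu)$, $t>0$ and $0<a<b<\infty$,
$$
\lim_{m\to\infty}\E\,e^{-tD_m}A_mf=\E\,e^{-t\xi L}f,
$$
$$
\limsup_{m\to\infty}\ \E\int_a^b\|e^{-tD_m}A_mf-e^{-tL}f\|^2\,\frac{dt}{t}
\le(2-\ln4)\Var f .
$$
\end{corollary}

\begin{proof}
Take increasing partitions which generate the Borel sets modulo null
sets, so that $A_m\to1$ strongly. For $\tau>0$ put
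$$
L^\tau f=\tau^{-1}(f-e^{-\tau L}f)+\tau\Bigl(f-\int f\,d\mu\Bigr).
$$
On the cells, $A_mL^\tau A_m$ has the form (\ref{master}) with
$c(x,y)=\tau^{-1}\langle{\bf 1}_x,e^{-\tau L}{\bf 1}_y\rangle+\tau\mu(x)\mu(y)>0$.
As $L^\tau$ is bounded, $\exp(-tA_mL^\tau A_m)A_m\to e^{-tL^\tau}$ when
$m\to\infty$. By the spectral theorem, $e^{-tL^\tau}\to e^{-tL}$ when
$\tau\to0$. Both limits are strong and locally uniform in $t$. Since
$L^2(\mu)$ is separable, a diagonal sequence is a discretization.

The first limit follows from (\ref{repr}) by dominated convergence.
Dominated convergence also gives
$\int_a^b\|e^{-tL_m}A_mf-e^{-tL}f\|^2dt/t\to0$. The second claim now
follows from (\ref{error}), Minkowski's inequality and
$\Var A_mf\le\Var f$.
\end{proof}

\noindent{\bf Example: a sink}\qquad Ligand rebinding is modelled by a
diffusion with a sink \cite{ABKO}. To treat $L+W$, where $W\ge0$ is a
nonzero function on $X$, add to the $v_e$ the vectors
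$\sqrt{W(x)/\mu(x)}\,\delta_x$, regarded as edges from $x$ to the
sink. The lemmas of Appendix 1 hold for any family of vectors, so the
construction goes through with $n$ positive eigenvalues.

Now $P_F$ averages over the components not joined to the sink and
vanishes on the others. Summation by parts, as in Lemma
\ref{ultralemma}(a), shows that $D$ is the sum of an operator
(\ref{ultra}) with $T\ge0$ and a nonnegative potential. Formulas
(\ref{repr}) and (\ref{error}) hold with $L+W$ in place of $L$ and
$\|f\|^2$ in place of $\Var f$.

\section{Optimality}

Theorem \ref{main} uses a random speed and a random tree. In this
section we show that neither can be avoided.

Call a random variable $\eta$ with values in $(0,\infty)$ admissible
if for every $L$ of the form (\ref{master}) there is a random
ultrametric operator $D$ with connected basins such that
$\E\,e^{-tD}=\E\,e^{-t\eta L}$ for all $t\ge0$.

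\begin{theorem}\label{optimal}
A variable $\eta$ is admissible if and only if it has the law of
$\xi\zeta$, where $\zeta>0$ is independent of $\xi$.
\end{theorem}

We use two classical results \cite[Chapter V]{Bhatia}. For
$h\in C^1(0,\infty)$ write $h[a,b]=(h(a)-h(b))/(a-b)$ and
$h[a,a]=h'(a)$.

The Daleckii--Krein formula states that, for a diagonal matrix $A$
with entries $a_x>0$ and a symmetric matrix $C$, the derivative of
$h(A+\varepsilon C)_{xy}$ at $\varepsilon=0$ is $h[a_x,a_y]\,C_{xy}$.

Loewner's theorem states that, if $h\ge0$ and all the matrices
$(h[b_i,b_j])_{i,j}$ are positive semidefinite, then
\begin{equation}\label{loewner}
h(\lambda)=p_0+p_1\lambda+\int_{(0,\infty)}\frac{\lambda s}{\lambda+s}\,d\rho(s)
\end{equation}
with $p_0,p_1\ge0$ and a positive measure $\rho$.

\begin{proof}
Multiplying $D$ by an independent positive factor shows that products
of an admissible variable with such factors are admissible. By Theorem
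\ref{main}, this proves sufficiency.

Conversely, let $\eta$ be admissible. Put
$\Phi(\lambda)=\Pb(\eta\lambda\le1)$ and $h(\lambda)=\lambda\Phi(\lambda)$,
and assume first that $\Phi$ is smooth on $(0,\infty)$. By uniqueness
of the Laplace transform, $\Phi(L)=\E P$ with $P={\bf 1}_{[0,1]}(D)$.
By Lemma \ref{ultralemma}(b), $P$ is the averaging operator of a
random partition into connected sets.

We apply this to a star with center $o$ and leaves $x$, where
$$
\mu(o)=1,\qquad\mu(x)=\varepsilon,\qquad c(o,x)=\varepsilon a_x,\qquad a_x>0 .
$$
(Dividing $\mu$ and $c$ by the total mass changes neither $L$ nor the
averaging operators.) Put $d_x=\delta_x/\varepsilon-\delta_o$. The
edge vectors are $v_x=\sqrt{\varepsilon a_x}\,d_x$, and their Gram
matrix is
$$
G=A+\varepsilon C,\qquad A={\rm diag}(a_x),\qquad C_{xy}=\sqrt{a_xa_y}.
$$

Let $B$ be the block containing $o$, and let $z_x$ be the indicator of
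the event $x\notin B$. A leaf outside $B$ is a block by itself, since
the blocks are connected. Therefore
$Pd_x=z_x(\delta_x/\varepsilon-{\bf 1}_B/\mu(B))$, and for $x\ne y$
$$
\langle d_x,\Phi(L)d_y\rangle=\E\langle Pd_x,Pd_y\rangle=M_{xy},
\qquad\text{where } M_{xy}=\E\,\frac{z_xz_y}{\mu(B)} .
$$
The matrix $M$, defined by the last formula for all $x,y$, is positive
semidefinite, and $M_{xx}\le1$.

If $R$ is the operator with columns $v_x$, then $L=RR^*$, $G=R^*R$ and
$R^*\Phi(L)R=h(G)$. By the Daleckii--Krein formula, for $x\ne y$,
$$
M_{xy}=\frac{h(A+\varepsilon C)_{xy}}{\varepsilon\sqrt{a_xa_y}}
\longrightarrow h[a_x,a_y]\qquad(\varepsilon\to0).
$$
Given $b_1,\dots,b_r>0$ and real $\alpha_1,\dots,\alpha_r$, take $K$
leaves with $a_x=b_i$ for each $i$. Evaluate the quadratic form of $M$
on the vector equal to $\alpha_i/K$ on the leaves of type $i$. Letting
$\varepsilon\to0$, we get
$$
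0\le\sum_{i,j}\alpha_i\alpha_j\,h[b_i,b_j]
+\frac1K\sum_i\alpha_i^2\,(1-h'(b_i)).
$$
As $K\to\infty$, this shows that $(h[b_i,b_j])$ is positive
semidefinite. Hence (\ref{loewner}) holds.

Since $\Phi(0+)=1$ and $\Phi(\infty)=0$, we have $p_0=p_1=0$, and
$\rho$ is a probability measure. Let $1/\zeta$ have the law $\rho$ and
be independent of $\xi$. Then
$\Phi(\lambda)=\int s(\lambda+s)^{-1}d\rho(s)=\Pb(\xi\zeta\lambda\le1)$,
as required.

For general $\eta$, let $Z$ be an independent standard Gaussian
variable and $\sigma>0$. The variable $\eta e^{\sigma Z}$ is
admissible and has a smooth $\Phi$, so it has the law of some
$\xi\zeta_\sigma$. As $\sigma\to0$, the laws of
$\ln\zeta_\sigma=\ln(\xi\zeta_\sigma)-\ln\xi$ are tight. Any limit
point gives the required $\zeta$.
\end{proof}

\noindent{\bf Remark}\qquad In particular, no constant speed is
admissible. If $\ln\eta$ has finite variance, this variance is at
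least $\pi^2/3$, with equality only for the laws of constant multiples
of $\xi$.

The constant $2-\ln4$ is also the least among admissible
representations. Indeed, the proof of (\ref{error}) gives for $\eta$
the constant $\E\,g(\ln\xi+\ln\zeta)$, where $g(u)=2\ln\cosh(u/2)$.
The function $u\mapsto\E\,g(\ln\xi+u)$ is convex and even, so it is
minimal at $u=0$.

We do not know which speeds are possible if disconnected basins are
allowed.

\bigskip

Next we show that no fixed tree satisfies an analogue of (\ref{error})
for all $f$ with a universal constant, even if its basins may be
disconnected. Let $X=\{-1,1\}^d$ with the uniform measure, and let
each coordinate change sign at rate $1/2$. Then the coordinate
functions satisfy $Lx_i=x_i$. Bonami's inequality \cite{Bonami} states
that $\|e^{-tL}f\|\le\|f\|_{L^p(\mu)}$ for $p=1+e^{-2t}$.

\begin{theorem}\label{cube}
Let $d>2500$. For every ultrametric operator $D$ on $\{-1,1\}^d$ there
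is a function $f$ with $\|f\|=1$ and
$$
\int_0^\infty\|e^{-tD}f-e^{-tL}f\|^2\,\frac{dt}{t}\ge
\frac1{50}\ln\frac{\sqrt d}{50}.
$$
\end{theorem}

\begin{proof}
Put $q=\sqrt d$ and $P={\bf 1}_{[0,q]}(D)$. By Lemma
\ref{ultralemma}(b), $P$ is an averaging operator.

Suppose first that $\|Px_i\|^2\le1/2$ for some $i$, and take $f=x_i$.
For $1/q\le t\le1/10$ we have
$$
\|e^{-tD}f\|\le\Bigl(\frac{1+e^{-2}}2\Bigr)^{1/2}<0.754,\qquad
\|e^{-tL}f\|=e^{-t}>0.904 .
$$

Otherwise $\sum_i\|Px_i\|^2>d/2$. Then there is a block $B$ on which
the means $m_i$ of the coordinates satisfy $\sum_im_i^2>d/2$. By
Jensen's inequality on $B$,
$$
e^{\sum m_i^2}\le\frac1{\mu(B)}\int_X e^{\sum m_ix_i}\,d\mu
\le\frac{e^{\sum m_i^2/2}}{\mu(B)},
$$
so $\mu(B)\le e^{-d/4}$. Take $f=\mu(B)^{-1/2}{\bf 1}_B$, so that
$Pf=f$. For $5/d\le t\le1/(10q)$ we have
$\|e^{-tD}f\|\ge e^{-tq}>0.904$. On the same interval $\tanh t\ge t/2$,
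and Bonami's inequality gives
$$
\|e^{-tL}f\|\le\mu(B)^{(\tanh t)/2}\le e^{-td/16}\le e^{-5/16}<0.754 .
$$

In both cases $\|e^{-tD}f-e^{-tL}f\|^2>0.15^2>1/50$ on an interval
whose measure with respect to $dt/t$ is at least $\ln(\sqrt d/50)$.
\end{proof}

\section{Appendix 1: Determinantal measures}

The first lemma is the identity of \cite{PABT}, \cite{DKM}.

\begin{lemma}\label{resolvent}
Let $\{v_e\}$ be a finite family of vectors in a Euclidean space, with
Gram matrix $G$, and let $L=\sum_ev_e\otimes v_e$. Let $P_F$ be the
orthogonal projection on $\{v_e:e\in F\}^\perp$. Then for $q>0$ the
measure $\Pb_q(F)=q^{-|F|}\det G_F/\det(1+L/q)$ has total mass one,
and (\ref{onescale}) holds.
\end{lemma}

\begin{proof}
The operators $G$ and $L$ have the same nonzero eigenvalues. Expansion
in principal minors gives
$$
\sum_Fq^{-|F|}\det G_F=\det(1+G/q)=\det(1+L/q).
$$
Apply the same identity to the family enlarged by a vector $f$.
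Adjoining $f$ to $F$ multiplies the Gram determinant by $\|P_Ff\|^2$.
Hence
\begin{align*}
\sum_Fq^{-|F|}\det G_F\left(1+q^{-1}\|P_Ff\|^2\right)
&=\det\bigl(1+(L+f\otimes f)/q\bigr)\\
&=\det(1+L/q)\left(1+\langle f,(q+L)^{-1}f\rangle\right).
\end{align*}
Thus the two sides of (\ref{onescale}) have the same quadratic form.
\end{proof}

The second lemma is a case of \cite[Theorem 6.2]{Lyons}.

\begin{lemma}\label{coupling}
Let $\{w_i\}$ be orthonormal functions on a finite set, let $\Pb^S$ be
defined as in Section 3, and let $j\notin S$. There is a random pair
$F\subset F'$ with marginal laws $\Pb^S$ and $\Pb^{S\cup\{j\}}$.
\end{lemma}

\begin{proof}
For a family ${\cal A}$ of sets of size $|S|$, let ${\cal A}^+$ be the
family of their supersets of size $|S|+1$. By the weighted form of
Hall's marriage theorem, it suffices to prove that
$\Pb^S({\cal A})\le\Pb^{S\cup\{j\}}({\cal A}^+)$ for every ${\cal A}$.

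In the exterior algebra put $\omega=\bigwedge_{i\in S}w_i$ and
$\omega'=w_j\wedge\omega$. The squared coordinates of these unit
vectors are the two laws. The contraction $\iota$ with the unit vector
$w_j$ has norm at most one, and $\iota\omega'=\omega$. The coordinate
of $\iota\omega'$ at $F$ involves only the coordinates of $\omega'$ at
supersets of $F$. Writing $\chi_{\cal A}$ for the coordinate
projection, we get
$$
\|\chi_{\cal A}\,\omega\|=\|\chi_{\cal A}\,\iota\,\chi_{{\cal A}^+}\omega'\|
\le\|\chi_{{\cal A}^+}\omega'\| ,
$$
which is the required inequality.
\end{proof}

\section{Appendix 2: Ultrametric analysis}

The following facts are standard \cite{KK}, \cite{BGPW}.

\begin{lemma}\label{ultralemma}
(a) Let $P_1,\dots,P_n$ be the averaging operators of successively
finer partitions of $X$, starting with $\{X\}$ and ending with the
partition into points. If $0<\kappa_1\le\dots\le\kappa_{n-1}$, then
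$\sum_k\kappa_k(P_{k+1}-P_k)$ is an ultrametric operator whose basins
are the blocks of these partitions.

(b) If $D$ is an ultrametric operator and $q>0$, then
${\bf 1}_{[0,q]}(D)$ is the averaging operator of a partition of $X$
into basins.
\end{lemma}

\begin{proof}
(a) Put $\kappa_0=0$. The operator equals
$\sum_{k<n}(\kappa_k-\kappa_{k-1})(1-P_k)$. If $B$ is the block of the
$k$-th partition containing $x$, then
$$
(1-P_k)f(x)=\frac1{\mu(B)}\int_B(f(x)-f(y))\,d\mu(y).
$$
So (\ref{ultra}) holds with
$$
T(I)=\sum_k\frac{\kappa_k-\kappa_{k-1}}{\mu(B_k(I))},
$$
where the sum is over those $k$ for which $I$ lies in a block $B_k(I)$
of the $k$-th partition. The term $k=1$ is positive, and enlarging $I$
only removes terms.

(b) For a basin $I$ with more than one point put
$t_I=(T(I)-T(I^+))\mu(I)\ge0$. Here $I^+$ is the smallest strictly
larger basin, and $T(X^+)=0$. Then
$$
Df=\sum_It_I\,{\bf 1}_I\Bigl(f-\frac1{\mu(I)}\int_If\,d\mu\Bigr).
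$$
Consider the functions of mean zero which are supported in $I$ and
constant on its maximal subbasins (the wavelets). They are
eigenfunctions of $D$ with the eigenvalue
$\kappa(I)=\sum_{J\supseteq I}t_J$. Together with the constants they
span $L^2(X,\mu)$.

Put $\kappa=\infty$ on one-point basins. Since $\kappa(I)$ does not
increase as $I$ grows, the eigenfunctions with eigenvalue at most $q$
span the functions which are constant on each maximal basin with
$\kappa>q$. These basins form a partition of $X$.
\end{proof}

\end{document}
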